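\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\GG}{\Gamma\backslash G}
\newcommand{\sac}{\operatorname{spec}_{\rm ac}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Span}{span}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lm}[theo]{Lemma}
\begin{document}

\title{Spectral types of sub-Dirac operators\\ on nilmanifolds and solvmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
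Kath and Ungermann proved that sub-Dirac operators on compact quotients of nilpotent groups $\RR^n\rtimes_A\RR$ have pure point spectrum. We show that this holds for all left-invariant distributions of rank $d$ on all $s$-step nilmanifolds if and only if $s\le2$ or $(d,s)=(2,3)$. For every other pair the absolutely continuous spectrum can be the whole line. For rank two and metabelian nilpotent groups we give a complete classification. If $\RR^n\rtimes_A\RR$ is not nilpotent, the spectrum is still singular, but there is a six-dimensional example without any eigenvalue.
\end{abstract}

\centerline{\textbf{MSC:} 53C17 (35P10, 43A85, 58J50)}

\section{Introduction}
The sub-Laplacian of a compact bracket-generating sub-Riemannian manifold is subelliptic \cite{H}, so its spectrum is discrete. The sub-Dirac operator $D$ need not have compact resolvent, and it is not clear whether its eigenspinors span the space of $L^2$-spinors.

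Kath and Ungermann \cite[Theorem 3.14]{KU} proved that they do for left-invariant structures on $\GG$ if $G=\RR^n\rtimes_A\RR$ is nilpotent. They also found eigenvalues of infinite multiplicity and non-discrete spectra. Hasselmann \cite{Ha} computed the spectrum for products of Heisenberg groups and abelian groups, and showed that horizontal Dirac operators on Carnot manifolds are not hypoelliptic. We know of no earlier example of a left-invariant sub-Dirac operator on a compact quotient with continuous spectrum.

The theorem of \cite{KU} assumes that $G$ has an abelian normal subgroup of codimension one and that $G$ is nilpotent. The aim of this paper is to find out what remains true without either assumption.

First let $G$ be any nilpotent group. The spectrum is pure point for all distributions of rank $d\ge2$ on all $s$-step nilmanifolds exactly if $s\le2$ or $(d,s)=(2,3)$. For every other pair there is an example with $\sac D=\RR$ (Theorem~\ref{T:range}). Continuous spectrum first appears in dimension five, for exactly two groups (Theorem~\ref{T:five}). For rank two and metabelian $G$, the spectrum is pure point for all spin structures only for the groups of \cite{KU} and for two further groups (Theorem~\ref{T:rank2}). The spectral type can also depend on the spin structure (Section~\ref{S:spin}).

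Next let $G=\RR^n\rtimes_A\RR$ with arbitrary $A$. Then there is never any absolutely continuous spectrum. The spectrum is pure point if the generator of $A$ has real eigenvalues, and it is pure point for almost every distribution of rank at least three (Theorem~\ref{T:solv}). But it is not always pure point. We construct a sub-Dirac operator on a compact six-manifold with purely singular continuous spectrum (Theorem~\ref{T:sc}). We do not obtain a criterion that decides the spectral type for every group and every distribution.

The absolutely continuous spectrum comes from Dirac operators in the plane whose magnetic field or mass is a polynomial that changes sign. Essential spectra of magnetic Dirac operators were studied by Helffer, Nourrigat and Wang \cite{HNW}. Our tool is the edge conductance of quantum Hall theory, see \cite{EG}, and \cite{QB,Ba} for Dirac operators with bounded fields. The idea of deducing absolutely continuous spectrum from it, by a theorem of Asch, Bourget and Joye \cite{ABJ}, is taken from Bols and Werner \cite{BW}; for curved edges see \cite{DSZ}. The singular continuous example follows the category method of Gordon \cite{Go} and of del Rio, Makarov and Simon \cite{DMS}.

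\section{Sub-Dirac operators on compact quotients}

\subsection{The operator}
Let $G$ be a simply connected solvable Lie group with a uniform discrete subgroup $\Gamma$. Let $\cH\subset\fg$ be an oriented Euclidean subspace that generates $\fg$, with orthonormal basis $s_1,\dots,s_d$. We call $d\ge2$ the rank. A spin structure is a homomorphism $\eps:\Gamma\to\ZZ_2$. Let $\rho$ be the right-regular representation on the space $L^2(G,\eps)$ of functions with $\varphi(\gamma g)=e^{i\pi\eps(\gamma)}\varphi(g)$, and let $\Delta$ be the spinor module. A left-invariant metric connection on $\cH$ defines the sub-Dirac operator
\[
D=\sum_{j=1}^d\sigma_jX_j+W,\qquad X_j=-i\,d\rho(s_j),
\]
on $L^2(G,\eps)\otimes\Delta$, see \cite[Section 3.3]{KU}. Here $\sigma_j$ is $i$ times Clifford multiplication by $s_j$, so the $\sigma_j$ are anticommuting Hermitian involutions. The constant matrix $W$ depends on the connection.

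As in \cite{KU}, we admit only connections for which $D$ is symmetric, that is, $W=W^*$. The flat connection, for which the $s_j$ are parallel, gives $W=0$. For $d=2$ we always have $W=0$, and for $d=3$ the matrix $W$ is a real scalar \cite[Section 3.4]{KU}. In these two cases we may take the $\sigma_j$ to be the Pauli matrices, after changing the sign of $D$ if necessary.

A symmetric first-order operator with smooth coefficients is essentially self-adjoint on $C_0^\infty$ if it acts on a compact manifold, or on $\RR^k$ with constant principal part \cite{Ch}. We use the same letter for its closure. For symmetric scalar operators $X_j$ and test spinors $\psi$ we have
\begin{equation}\label{E:sq}
\Big\|\sum_j\sigma_jX_j\psi\Big\|^2=\sum_j\|X_j\psi\|^2+\sum_{j<k}\la\sigma_j\sigma_k[X_j,X_k]\psi,\psi\ra .
\end{equation}

\subsection{Decomposition of the right-regular representation}
Since $\GG$ is compact, $\rho$ is an orthogonal sum of irreducible representations. The projection onto a closed invariant subspace preserves smooth vectors and commutes with $D$. Hence every such subspace reduces $D$, and the corresponding part of $D$ depends only on the equivalence class of the subrepresentation.

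Let $N=\exp\fn$ be a connected abelian subgroup containing $[G,G]$ such that $\Gamma\cap N$ is uniform in $N$. The set
\[
\Sigma_\eps=\{\ell\in\fn^*: e^{i\ell(\log\gamma)}=e^{i\pi\eps(\gamma)}\text{ for all }\gamma\in\Gamma\cap N\}
\]
is a coset of a lattice, and $\Gamma$ acts on it. The following standard fact is proved in \cite[Section 3.2]{KU} for codimension one.

\begin{lm}\label{L:dec}
The space $L^2(G,\eps)$ is the orthogonal sum of invariant subspaces $U_\theta$, indexed by the $\Gamma$-orbits $\theta\subset\Sigma_\eps$. If $\ell\in\theta$ has stabiliser $\Gamma_\ell$, then $U_\theta$ is induced from the character $\gamma n\mapsto e^{i\pi\eps(\gamma)+i\ell(\log n)}$ of $\Gamma_\ell N$. In particular, $U_\theta\cong\ind_N^Ge^{i\ell}$ if $\Gamma_\ell=\Gamma\cap N$.
\end{lm}
\begin{proof}
Put $\varphi_\ell(g)=\int_{(\Gamma\cap N)\backslash N}\varphi(ng)e^{-i\ell(\log n)}dn$. Then $\varphi_\ell(ng)=e^{i\ell(\log n)}\varphi_\ell(g)$ and $\varphi_\ell(\gamma g)=e^{i\pi\eps(\gamma)}\varphi_{\ell\circ\Ad\gamma}(g)$. Let $U_\theta$ consist of all $\varphi$ whose coefficients vanish outside $\theta$. Parseval's formula gives the decomposition. It also shows that $\varphi\mapsto\varphi_\ell$ is an isometry from $U_\theta$ into the induced space. If $F$ in that space has compact support modulo $\Gamma_\ell N$, then $\sum_{\gamma\in\Gamma_\ell\backslash\Gamma}e^{i\pi\eps(\gamma)}F(\gamma\,\cdot)$ is a preimage of $F$.
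\end{proof}

We need two explicit forms of $D$. Write $p_t=-i\partial_t$. Consider a representation induced from a character $e^{i\ell}$ of a normal subgroup $\exp\mathfrak p$ of codimension one. Choose $s_1,\dots,s_{d-1}\in\mathfrak p$ and restrict functions to the curve $\exp(ts_d)$. Then $D$ becomes
\begin{equation}\label{E:line}
H=\sigma_dp_t+\sum_{j<d}\sigma_j\Omega_j(t)+W,\qquad\Omega_j(t)=\ell(e^{t\ad s_d}s_j).
\end{equation}
Now let $\fn$ be as above and of codimension two, and choose $s_j\in\fn$ for $j\ge3$. We realise $\ind_N^Ge^{i\ell}$ on $L^2(\RR^2)$ by restriction to $\exp(ts_1)\exp(us_2)$. Since $\ad s_1$ and $\ad s_2$ commute on $\fn$, we obtain
\begin{equation}\label{E:plane}
X_1=p_t+a,\qquad X_2=p_u,\qquad X_j=\ell(e^{t\ad s_1+u\ad s_2}s_j)\quad(j\ge3),
\end{equation}
where $a=\ell\big(e^{t\ad s_1}(e^{u\ad s_2}s_1-s_1)\big)$. Thus $\partial_ua$ equals
\begin{equation}\label{E:beta}
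\beta_\ell(t,u):=\ell\big(e^{t\ad s_1+u\ad s_2}[s_2,s_1]\big).
\end{equation}

\subsection{Dirac operators on the line}
Part (i) of the next lemma extends \cite[Proposition 3.11]{KU}. Part (ii) is an analogue of a theorem of Simon and Spencer \cite{SS}.

\begin{lm}\label{L:line}
Let $H$ have the form \eqref{E:line} with any smooth $\Omega:\RR\to\RR^{d-1}$.
\begin{enumerate}
\item[(i)] If $|\Omega|\to\infty$ and $|\Omega'|/|\Omega|^2\to0$ as $|t|\to\infty$, then $H$ has compact resolvent.
\item[(ii)] Suppose that these limits hold along a union of intervals $I_k$, $k\in\ZZ$, of equal length, which tend to $\pm\infty$ as $k\to\pm\infty$. Then $\sac H=\emptyset$.
\end{enumerate}
\end{lm}
\begin{proof}
By \eqref{E:sq},
\begin{equation}\label{E:low}
\|(H-W)\psi\|^2\ge\|\psi'\|^2+\int(|\Omega|^2-|\Omega'|)\,|\psi|^2dt .
\end{equation}
Rellich's theorem now gives (i).

Suppose that (ii) fails. Then there is a $\psi\ne0$ whose spectral measure has a bounded density, supported in a compact interval. Let $\Pi$ be the spectral projection of this interval, and put $\psi_r=e^{-irH}\psi$. By Plancherel's theorem $\int|\la\psi_r,v\ra|^2dr\le C\|v\|^2$ for all $v$. Hence $\int\|T\psi_r\|^2dr\le C\|T\|_{HS}^2$ for every Hilbert--Schmidt operator $T$.

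Put $J_k=I_k\cup I_{-k}$ and $R_k=\inf_{J_k}|\Omega|$. For large $k$ choose $\chi_k\in C_0^\infty(\RR)$ and $w_k\in C_0^\infty(J_k)$, uniformly bounded in $C^1$, with $\chi_k\to1$ pointwise and $w_k=1$ on the support of $\chi_k'$. By \eqref{E:low}, the operators $(p_t^2+R_k^2/2)^{1/2}w_k\Pi$ are uniformly bounded. Therefore
\[
\|w_k\Pi\|_{HS}^2\le C\,\|1_{J_k}(p_t^2+R_k^2/2)^{-1/2}\|_{HS}^2\le C/R_k .
\]
The operator $\chi_k\Pi$ is compact and $\psi_r\to0$ weakly, so $\la\chi_k\psi_r,\psi_r\ra\to0$ as $r\to\infty$. Since $i[H,\chi_k]=\sigma_d\chi_k'$, we get
\[
|\la\chi_k\psi,\psi\ra|\le C\int_0^\infty\|w_k\Pi\psi_r\|^2dr\le C/R_k .
\]
Letting $k\to\infty$ gives $\psi=0$, a contradiction.
\end{proof}

\section{Dirac operators in the plane with polynomial coefficients}
For real polynomials $a$ and $m$ on $\RR^2$ consider
\[
H(a,m)=\sigma_1(p_t+a)+\sigma_2p_u+\sigma_3m,\qquad\beta=\partial_ua,
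\]
on $L^2(\RR^2,\CC^2)$. With $Z=p_t+a+ip_u$ we have
\begin{equation}\label{E:Z}
H(a,0)=\begin{pmatrix}0&Z^*\\Z&0\end{pmatrix},\qquad
\begin{aligned}ZZ^*&=(p_t+a)^2+p_u^2+\beta,\\ Z^*Z&=(p_t+a)^2+p_u^2-\beta.\end{aligned}
\end{equation}
Write $\la u\ra=(1+u^2)^{1/2}$. Given $k\in\RR$, put $y=t-k\la u\ra$ and $S(T)=\{|y|\le T\}$.

\begin{pr}\label{P:ac}
We have $\sac H(a,m)=\RR$ in each of the following cases.
\begin{enumerate}
\item[(a)] $\beta$ depends only on $t$, and $m=\lambda u+q(t)$ with $\lambda\ne0$.
\item[(b)] $m=0$, and there is a $k$ with the following property: for every $T$ there are $c,R>0$ such that $\beta/u\ge c$ on $S(T)\cap\{|u|\ge R\}$.
\end{enumerate}
\end{pr}

We deform $H(a,m)$ to an operator that is invariant under translations in $t$. In case (a) we put $k=0$ and use $H(\tau a,\lambda u+\tau q)$. In case (b) we first move $a$ linearly to $u^2/2$, keeping $k$ fixed, and then move $k$ to $0$. In both cases we get a path $(H_\tau,k_\tau)$, $0\le\tau\le1$, along which the hypothesis holds uniformly. It satisfies $H_1=H(a,m)$ and $k_0=0$, and $H_0$ equals $H(0,\lambda u)$ or $H(u^2/2,0)$. We usually omit the index $\tau$. All constants below are independent of $\tau$.

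\subsection{Localisation in a strip}
Let $\mathcal W$ be the class of smooth functions that are supported in some $S(T)$ and that are bounded, together with each derivative, by a power of $\la u\ra$. They may depend on $\tau$ if these conditions hold uniformly. Put $\Lambda=p_t^2+p_u^2+t^2+u^2$. Then $\Lambda^{-3}$ is of trace class.

\begin{lm}\label{L:loc}
Let $0<\delta<1$, and let $\Pi$ be the spectral projection of $H$ for $\{\delta\le|E|\le1/\delta\}$. For $w\in\mathcal W$ the operator $\Lambda^3w\Pi$ is bounded, uniformly in $\tau$. In particular, $w\Pi$ is of trace class.
\end{lm}
\begin{proof}
Let $\cE$ be the range of $\Pi$. Its elements are smooth by elliptic regularity, and $\|H^{\pm1}\|\le1/\delta$ on $\cE$. Let $[w]\in[0,\infty]$ denote the norm of multiplication by $w$ as a map $\cE\to L^2$. We show by induction on $n$ that
\begin{equation}\label{E:ind}
[\,1_{S(T)}\la u\ra^{n/2}\,]\le C_{T,n}\quad\text{for all }T.
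\end{equation}
This is clear for $n=0$.

In case (a) the commutators of $p_t+a$, $p_u$ and $m$ are bounded on $S(T)$. So \eqref{E:sq} gives $\|\la u\ra v\|\le C(\|Hv\|+\|v\|)$ for test spinors $v$ supported in $S(T)$. Hence
\[
[\la u\ra w]\le C\big([w]+[\,|\nabla w|\,]\big)
\]
for test functions $w$ supported there. Take $w=\phi(y)\la u\ra^{n/2}\zeta(u/L)$ with cut-off functions $\phi,\zeta\in C_0^\infty(\RR)$ and $\zeta(0)=1$. Then $|w|+|\nabla w|\le C\,1_{S(T)}\la u\ra^{n/2}$ for a suitable $T$ and all $L\ge1$. Letting $L\to\infty$ completes the induction step.

In case (b) the matrix $\sigma_3$ anticommutes with $H$. Thus $\cE=\cE_1\oplus\cE_2$ splits into components, and $Z:\cE_1\to\cE_2$ and $Z^*:\cE_2\to\cE_1$ are isomorphisms. Let $[w]_j$ be the norm of $w$ on $\cE_j$. Let $w$ be a real test function supported in $S(T)\cap\{u\ge R\}$. By \eqref{E:Z} we have $\|Z^*v\|^2\ge\int\beta|v|^2$. Applying this to $v=w\psi_2$ with $\psi_2\in\cE_2$ gives
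\begin{equation}\label{E:good}
[\la u\ra^{1/2}w]_2\le C\big([w]_1+[\,|\nabla w|\,]_2\big).
\end{equation}
Every $\psi_1\in\cE_1$ equals $Z^*\psi_2$ for some $\psi_2\in\cE_2$ with $\|\psi_2\|\le\|\psi_1\|/\delta$, and
\[
\|w\psi_1\|^2=\la Z(w^2\psi_1),\psi_2\ra\le\|wZ\psi_1\|\,\|w\psi_2\|+2\,\|w\psi_1\|\,\big\||\nabla w|\psi_2\big\| .
\]
Since $Z\psi_1\in\cE_2$, it follows that
\begin{equation}\label{E:bad}
[w]_1\le C\big([w]_2+[\,|\nabla w|\,]_2\big).
\end{equation}
We use the same weights as before, multiplied by a function of $u$ that vanishes for $u\le R$ and equals $1$ for $u\ge R+1$. The weight in \eqref{E:ind} is bounded for $|u|\le R+1$, so this region causes no difficulty. From \eqref{E:good} we obtain the bound with exponent $n+1$ on $\cE_2$ in the half-plane $u>0$, for all $T$. Then \eqref{E:bad} gives the same bound on $\cE_1$. For $u<0$ the two components exchange their roles. This proves \eqref{E:ind}.

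Consequently $w\Pi$ is bounded for all $w\in\mathcal W$. For $\psi\in\cE$ we have
\[
(\sigma_1p_t+\sigma_2p_u)(w\psi)=wH\psi+\tilde w\psi,
\]
where the entries of the matrix $\tilde w$ lie in $\mathcal W$. By induction, $w\Pi$ maps $L^2$ boundedly into every Sobolev space. Since $\mathcal W$ is stable under multiplication by polynomials, the lemma follows.
\end{proof}

\subsection{The conductance}
We use two known facts about a unitary operator $U$ and an orthogonal projection $P$ for which $P-U^*PU$ is of trace class. The trace of this difference is an integer, namely the index of the pair of projections \cite{ASS}. If it is not zero, then the absolutely continuous spectrum of $U$ is the unit circle \cite[Theorem 2.1]{ABJ}.

Fix a compact interval $J\subset\RR\setminus\{0\}$ of positive length. Choose a smooth function $g$ that equals $0$ to the left of $J$ and $1$ to the right of $J$, such that $g'=g_1^2$ with $g_1$ real and smooth. Choose $\chi$ in the same way for the interval $[-1,1]$, with $\chi'=\chi_1^2$. Put
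\[
Y=i[H,\chi(y)]=\chi'(y)\big(\sigma_1-k\,u\la u\ra^{-1}\sigma_2\big),\qquad\nu_\tau=2\pi\tr\big(Yg'(H)\big).
\]
The trace exists by Lemma~\ref{L:loc}.

\begin{lm}\label{L:index}
The number $\nu_\tau$ is an integer that does not depend on $\tau$. If it is not zero, then $\sac H_\tau$ meets $J$.
\end{lm}
\begin{proof}
Put $F=e^{2\pi ig}-1$ and $U=1+F(H)$, and write $\chi$ for $\chi(y)$. Choose a real $f\in C_0^\infty(\RR\setminus\{0\})$ with $f=1$ near $J$. For $h\in C_0^\infty(\RR)$, written as $h(x)=\int\hat h(r)e^{irx}dr$, we have
\[
[h(H),\chi]=\int\hat h(r)\int_0^re^{ir'H}\,Y\,e^{i(r-r')H}\,dr'\,dr .
\]
The operators $Yf(H)$ and $f(H)Y$ are of trace class. Hence so are $f(H)[h(H),\chi]$ and $[h(H),\chi]f(H)$. After multiplication by $\kappa(H)$, for any bounded function $\kappa$, both have trace $-i\tr\big((\kappa fh')(H)Y\big)$. Now
\[
[U,\chi]=f(H)[F(H),\chi]+[f(H),\chi]f(H)F(H).
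\]
Since $Ff'=0$ and $e^{-2\pi ig}F'=2\pi ig'$, it follows that $\chi-U^*\chi U=U^*[U,\chi]$ is of trace class and has trace $\nu_\tau$.

Let $P$ be the indicator function of $\{y>0\}$. The function $P-\chi$ is bounded and supported in $S(1)$, so its products with $F(H)$ are of trace class. By cyclicity, $\tr\big(U^*[F(H),P-\chi]\big)=0$. Thus $\nu_\tau=\tr(P-U^*PU)\in\ZZ$. If $\nu_\tau\ne0$, then $U$ has absolutely continuous spectrum. Since $g$ maps null sets to null sets, $H$ has absolutely continuous spectrum in $J$.

The operators $H_\tau$ depend continuously on $\tau$ on their common core $C_0^\infty$. So they are continuous in the strong resolvent sense, and $g'(H_\tau)$ is strongly continuous. The operators $T_\tau=\Lambda^3Y_\tau g'(H_\tau)$ are uniformly bounded by Lemma~\ref{L:loc}. Their matrix elements in the Hermite basis are continuous in $\tau$. By dominated convergence, $\nu_\tau=2\pi\tr(\Lambda^{-3}T_\tau)$ is continuous, hence constant.
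\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:ac}]
We show that $\nu_0\ne0$. The Fourier transform in $t$ turns $H_0$ into a family $h(\eta)=h(0)+\eta\sigma_1$ of operators on $L^2(\RR,\CC^2)$. These have compact resolvent by Lemma~\ref{L:line}. Their eigenvalues form analytic branches $E_j(\eta)$, and $E_j'=\la\sigma_1\psi_j,\psi_j\ra$ for normalised eigenvectors $\psi_j$ \cite[Theorem VII.3.9]{Ka}.

We have $\nu_0=2\pi\tr(T^*\sigma_1T)$ with $T=\chi_1(t)g_1(H_0)$. For an operator-valued Fourier multiplier $K$,
\[
2\pi\|\chi_1(t)K(p_t)\|_{HS}^2=\int\|K(\eta)\|_{HS}^2\,d\eta .
\]
Applying this to $K=\frac12(1\pm\sigma_1)g_1(h(\eta))$ and subtracting, we obtain
\begin{equation}\label{E:flow}
\nu_0=\int\tr\big(\sigma_1g'(h(\eta))\big)d\eta=\lim_{R\to\infty}\sum_j\big(g(E_j(R))-g(E_j(-R))\big).
\end{equation}

In case (a), the operator $h(0)=\sigma_2p_u+\lambda\sigma_3u$ anticommutes with $\sigma_1$, and its kernel is spanned by one Gaussian spinor. The kernel gives one branch $E=\eta$ or $E=-\eta$. All other branches have the form $\pm(\eta^2+\mu^2)^{1/2}$ with $\mu\ne0$, and are even in $\eta$. Hence $\nu_0=\pm1$.

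In case (b) the spectral type is symmetric about $0$, so we may assume $J\subset(0,\infty)$. Here
\[
h(\eta)=\begin{pmatrix}0&V-\partial_u\\V+\partial_u&0\end{pmatrix},\qquad V=\eta+u^2/2 .
\]
The functions $e^{\pm(\eta u+u^3/6)}$ are not in $L^2$, so no branch passes through $0$. Only the positive branches contribute to \eqref{E:flow}. For $R>0$ we have $h(R)^2\ge R^2+u^4/4-|u|$. So, for large $R$, all positive branches satisfy $g(E_j(R))=1$, and every term in \eqref{E:flow} is non-negative.

For $\eta=-R$ put $u_0=\sqrt{2R}$ and $x=u-u_0$. Then $V+\partial_u$ annihilates $\exp(-u_0x^2/2-x^3/6)$. Cutting this function off to $|x|\le1$ gives $v_R$ with $\|(V+\partial_u)v_R\|/\|v_R\|\to0$ as $R\to\infty$. The spectrum of $h(-R)$ is symmetric, so its smallest positive eigenvalue tends to $0$. For large $R$ the corresponding term in \eqref{E:flow} equals $1$. Hence $\nu_0\ge1$.

In both cases $\sac H_1$ meets every admissible interval $J$. Being closed, it equals $\RR$.
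\end{proof}

\section{Sub-Riemannian structures on nilmanifolds}
In this section $G$ is nilpotent. We refer to \cite{CG} for Kirillov theory. We also use that the terms of the lower and upper central series are rational with respect to every $\Gamma$. The following Lie algebras will occur. The first three are named as in \cite{dG}.
\begin{align*}
L_{5,5}&:\ [x_1,x_2]=x_3,\quad[x_1,x_3]=[x_2,x_4]=x_5,\\
L_{5,6}&:\ [x_1,x_2]=x_3,\quad[x_1,x_3]=x_4,\quad[x_1,x_4]=[x_2,x_3]=x_5,\\
L_{5,9}&:\ [x_1,x_2]=x_3,\quad[x_1,x_3]=x_4,\quad[x_2,x_3]=x_5,\\
L_6^+&:\ \text{the brackets of }L_{5,9}\text{ and }\ [x_1,x_4]=[x_2,x_5]=x_6 .
\end{align*}

\subsection{Representations with discrete spectrum}
\begin{pr}\label{P:pp}
Let $\pi$ be an irreducible subrepresentation of $\rho$. Suppose that $d\pi$ vanishes on $[\fg,[\fg,\fg]]$, or that the coadjoint orbit of $\pi$ has dimension at most two. Then the corresponding part of $D$ has compact resolvent.
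\end{pr}
\begin{proof}
In the first case the commutators $[X_j,X_k]$ act as scalars, by Schur's lemma. By \eqref{E:sq}, the graph norm of $D$ dominates $\sum_j\|X_j\psi\|$. By H\"ormander's subelliptic estimate \cite{H} it therefore dominates a Sobolev norm of positive order on $\GG$. Now apply Rellich's theorem.

Orbits of dimension zero belong to the first case. If the orbit has dimension two, then $\pi$ is induced from a character of a connected normal subgroup of codimension one. So $D$ has the form \eqref{E:line} with a polynomial $\Omega$. If $\Omega$ were constant, the $X_j$ would commute and $\pi$ would be a character, because $\cH$ generates $\fg$. Thus Lemma~\ref{L:line}(i) applies.
\end{proof}

All orbits have dimension at most two if $\fg$ has an abelian ideal of codimension one, or if its centre has codimension at most three. This covers the groups of \cite{KU}, all groups of dimension at most four, and $L_{5,9}$.

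\subsection{Distributions of rank two}
Let $d=2$, and assume that $\fg$ is metabelian, that is, $\fn:=[\fg,\fg]$ is abelian. This is automatic if the step is at most four. As a module over $\RR[\ad s_1,\ad s_2]$, the space $\fn$ is generated by $[s_2,s_1]$. Hence the map $\ell\mapsto\beta_\ell$ of \eqref{E:beta} is an isomorphism from $\fn^*$ onto a translation-invariant space $\cB$ of polynomials. Under this map $G/N=\RR^2$ acts by translations. Rotating the basis $s_1,s_2$ rotates the coordinates $t,u$.

The principal part of a polynomial is its homogeneous part of highest degree. We call $\beta$ \emph{conducting} if $\partial_t\beta$ and $\partial_u\beta$ are linearly independent and one of the following holds: the principal part of $\beta$ takes both signs, or $\beta=f(t)+cu$ after a rotation.

\begin{lm}\label{L:field}
Let $\ell\in\Sigma_\eps$, with orbit $\theta$. If $\beta_\ell$ is conducting, then $\sac D=\RR$. If $|\beta_\ell|\to\infty$ at infinity, then $D$ has pure point spectrum on $U_\theta\otimes\Delta$.
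\end{lm}
\begin{proof}
In both cases no non-zero translation preserves $\beta_\ell$. By Lemma~\ref{L:dec} and \eqref{E:plane}, the part of $D$ on $U_\theta\otimes\Delta$ is $H(a,0)$ with $\beta=\beta_\ell$.

If $\beta=f(t)+cu$, then $c\ne0$, and we can arrange $c>0$ by a rotation through $\pi$. So Proposition~\ref{P:ac}(b) applies with $k=0$. Suppose instead that the principal part $\beta^0$, of degree $n\ge1$, takes both signs. Choose unit vectors $e_\pm$ with $\pm\beta^0(e_\pm)>0$, and let the $u$-axis point in the direction $e_+-e_-$. Then $e_\pm$ is a positive multiple of $(k,\pm1)$ for some $k$. On $S(T)$ we have $\beta=|u|^n(\beta^0(k,\pm1)+o(1))$ as $u\to\pm\infty$. Again Proposition~\ref{P:ac}(b) applies.

The second assertion is known \cite{HNW}. Indeed, if $\beta\to+\infty$, then $ZZ^*$ has compact resolvent by \eqref{E:Z}. Apart from their kernels, $Z^*Z$ and $ZZ^*$ are unitarily equivalent. So $H(a,0)^2$, and hence $H(a,0)$, has pure point spectrum. The case $\beta\to-\infty$ is symmetric.
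\end{proof}

\begin{theo}\label{T:rank2}
Let $G$ be nilpotent and metabelian, and let $\cH$ have rank two. For every $\Gamma$ and every metric on $\cH$ the following are equivalent.
\begin{enumerate}
\item[(i)] $D$ has pure point spectrum for every spin structure.
\item[(ii)] For the trivial spin structure, $\sac D\ne\RR$.
\item[(iii)] $\fg$ has an abelian ideal of codimension one, or $\fg\cong L_{5,9}$, or $\fg\cong L_6^+$.
\end{enumerate}
\end{theo}
\begin{proof}
Clearly (i) implies (ii). To deduce (i) from (iii), we only have to treat $L_6^+$, by Proposition~\ref{P:pp}. If $\ell(x_6)\ne0$, then the principal part of $\beta_\ell$ is a definite quadratic form, and Lemma~\ref{L:field} applies. If $\ell(x_6)=0$, then $U_\theta$ is a sum of irreducible representations that factor through $L_{5,9}$, and Proposition~\ref{P:pp} applies.

Now assume (ii). Let $\cB_n\subset\cB$ consist of the polynomials of degree at most $n$. It corresponds to the annihilator of a term of the lower central series, which is a rational subspace. For $\eps=0$ the set $\Sigma_\eps$ is a lattice. So the real multiples of the $\beta_\ell\in\cB_n$ with $\ell\in\Sigma_\eps$ are dense in $\cB_n$. By Lemma~\ref{L:field},
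\begin{equation}\label{E:open}
\text{no non-empty open subset of any $\cB_n$ consists of conducting polynomials.}
\end{equation}

If $\cB=\cB_1$, then $\fg$ has step at most three. So $\fg$ is $L_{5,9}$ or a quotient of it of dimension at most four, and (iii) holds.

Otherwise $\cB_2\ne\cB_1$, since $\cB$ is closed under differentiation. By \eqref{E:open}, no element of $\cB_2$ has an indefinite quadratic part. Every two-dimensional space of quadratic forms contains an indefinite one. So the quadratic parts of the elements of $\cB_2$ are the multiples of a single semidefinite form $q\ne0$.

Suppose that $q$ is definite. An element of $\cB$ of degree three has an odd principal part. It is not a polynomial in one linear form, because the quadratic parts of its derivatives are multiples of $q$. So it is conducting, and \eqref{E:open} forces $\cB_3=\cB_2$. Hence $\cB=\Span\{q,t,u,1\}$. The space $\cB$ determines $\fg$, since the annihilator of $[s_2,s_1]$ in $\RR[\ad s_1,\ad s_2]$ consists of the polynomials $p$ with $p(\partial_t,\partial_u)\cB=0$. A linear change of generators makes $q$ a multiple of $t^2+u^2$. Thus $\fg\cong L_6^+$.

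Finally, suppose that $q$ is a multiple of $t^2$ after a rotation. Then all elements of $\cB_2$ have the form $f(t)+cu$. Assume that this holds for $\cB_n$, where $n\ge2$. The elements with $\deg f\ge2$ and $c\ne0$ are conducting, and they form an open set. This set is non-empty unless $c=0$ on all of $\cB_n$. So $\cB_n\subset\RR[t]$ by \eqref{E:open}. Both derivatives of an element of $\cB_{n+1}$ then lie in $\RR[t]$, so this element again has the form $f(t)+cu$. By induction, $\cB\subset\RR[t]$. This means $[s_2,\fn]=0$, so $\RR s_2+\fn$ is an abelian ideal of codimension one.
\end{proof}

\subsection{Dimension, rank and step}
\begin{theo}\label{T:five}
Let $G$ be nilpotent with $\dim G\le5$. If $\fg$ is isomorphic to neither $L_{5,5}$ nor $L_{5,6}$, then every sub-Dirac operator on $\GG$ has pure point spectrum. If $\fg\cong L_{5,5}$ and $d=3$, or if $\fg\cong L_{5,6}$ and $d=2$, then $\sac D=\RR$ for every choice of $\Gamma$, distribution, metric, connection and spin structure.
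\end{theo}
\begin{proof}
By the classification in \cite{dG}, every other nilpotent Lie algebra of dimension at most five has step at most two, or has an abelian ideal of codimension one, or is $L_{5,9}$. So Proposition~\ref{P:pp} gives the first assertion.

In the two remaining cases let $\fn=\Span\{x_3,x_4,x_5\}$. This ideal is abelian. It is rational, being the second centre of $L_{5,5}$ and the commutator algebra of $L_{5,6}$. Choose $\ell\in\Sigma_\eps$ with $\ell(x_5)\ne0$. Choose the orthonormal basis so that $s_2\in\RR x_2+\fn$ and, if $d=3$, $s_3\in\fn$.

For $L_{5,6}$, formula \eqref{E:beta} gives $\beta_\ell=f(t)+cu$ with $\deg f=2$ and $c\ne0$. This polynomial is conducting, so Lemma~\ref{L:field} applies.

For $L_{5,5}$, the stabiliser of $\ell$ in $G$ is $N$. By Lemma~\ref{L:dec} and \eqref{E:plane}, a part of $\pm D$ equals $H(a,m)$ plus a constant, where
\[
m=\ell(s_3)+t\,\ell([s_1,s_3])+u\,\ell([s_2,s_3]).
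\]
Here $[s_2,s_3]$ is a non-zero multiple of $x_5$. Moreover $[s_2,[\fg,\fg]]=0$, so $\beta_\ell$ depends only on $t$. Proposition~\ref{P:ac}(a) applies.
\end{proof}

\begin{theo}\label{T:range}
Let $d\ge2$ and $s\ge1$. If $s\le2$ or $(d,s)=(2,3)$, then every sub-Dirac operator of rank $d$ on a compact $s$-step nilmanifold has pure point spectrum. For every other pair $(d,s)$ there is such an operator with $\sac D=\RR$.
\end{theo}
\begin{proof}
For $(d,s)=(2,3)$ the algebra $\fg$ is a quotient of $L_{5,9}$. Thus the first assertion follows from Proposition~\ref{P:pp}.

For any other pair let $\fg$ be the free $s$-step nilpotent Lie algebra on orthonormal generators $s_1,\dots,s_d$. Let $\Gamma$ be the lattice generated by the elements $\exp s_j$. Take the flat connection and the trivial spin structure. If $d\ge3$, then $s\ge3$, and we map $\fg$ onto $L_{5,5}$ by sending $s_1,s_2,s_3$ to $x_1,x_2,x_4$ and the other generators to $0$. If $d=2$, then $s\ge4$, and we map $\fg$ onto $L_{5,6}$ by sending $s_1,s_2$ to $x_1,x_2$.

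The image of $\Gamma$ is a lattice. The functions pulled back from the five-dimensional nilmanifold form an invariant subspace of $L^2(\GG)$. For $d\ge3$, decompose $\Delta$ into irreducible modules for $\sigma_1,\sigma_2,\sigma_3$. Then, in both cases, the corresponding part of $D$ is a sum of copies of an operator from Theorem~\ref{T:five}, up to sign.
\end{proof}

\section{Semi-direct products that need not be nilpotent}
Let $A(t)=\exp(tB)$ be any one-parameter subgroup of ${\rm GL}(n,\RR)$ with $A(1)\in{\rm SL}(n,\ZZ)$. Put $G=\RR^n\rtimes_A\RR$, $\Gamma=\ZZ^n\rtimes_A\ZZ$ and $\fn=\RR^n$. Write $\fg=\fn+\RR b$ with $\ad b|_\fn=B$.

\begin{theo}\label{T:solv}
\begin{enumerate}
\item[(i)] No sub-Dirac operator on $\GG$ has absolutely continuous spectrum.
\item[(ii)] If all eigenvalues of $B$ are real, then every sub-Dirac operator on $\GG$ has pure point spectrum.
\item[(iii)] Let $3\le d\le n+1$. For almost every $(d-1)$-dimensional subspace $V\subset\fn$, every sub-Dirac operator with $\cH\cap\fn=V$ has pure point spectrum.
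\end{enumerate}
\end{theo}
\begin{proof}
After rescaling we may assume $s_d\in b+\fn$. We consider each $U_\theta$ separately. If $\theta$ is finite, then $D$ acts as an elliptic operator on a circle, by Lemma~\ref{L:dec}, and has compact resolvent there.

Let $\theta$ be infinite and $\ell\in\theta$. Then $D$ has the form \eqref{E:line} with $\Omega_j(t)=\ell(A(t)s_j)$. Put $R(t)=|\ell\circ A(t)|$. On each unit interval, $R$ varies by at most a fixed factor, and $|\Omega'|\le CR$. The forms $\ell\circ A(k)$, $k\in\ZZ$, are distinct points of a discrete set. Hence $R(t)\to\infty$ as $|t|\to\infty$.

(i) Since $\cH$ generates $\fg$, the vectors $B^ks_j$ with $j<d$ and $k\ge0$ span $\fn$. So $\ell'\mapsto\max_{0\le t\le1}\sum_{j<d}|\ell'(A(t)s_j)|$ is a norm on $\fn^*$. It follows that
\begin{equation}\label{E:max}
\max_{[t,t+1]}|\Omega|\ge cR(t).
\end{equation}
Because $|\Omega'|\le CR$, every interval $[k,k+1]$ contains a subinterval of fixed length on which $|\Omega|\ge cR(k)/2$. Now apply Lemma~\ref{L:line}(ii).

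(ii) Here $\Omega$ is an exponential polynomial with real exponents. At each end of the line, $\Omega=t^re^{\mu t}(v+o(1))$ for some $v\ne0$, and $\Omega'=O(|\Omega|)$. By \eqref{E:max} we get $|\Omega|\to\infty$. Now apply Lemma~\ref{L:line}(i).

(iii) Let $V$ be spanned by independent random vectors $v_1,\dots,v_{d-1}$, uniformly distributed in the unit ball. Put $f(t)=(\ell(A(t)v_1),\ell(A(t)v_2))$. Then $|\Omega|\ge c|f|$. All $\ell$ lie in the countable set $\pi\ZZ^n$. By Lemma~\ref{L:line}(i) it suffices to show, for each $\ell$, that almost surely $|f(t)|\ge R(t)^{2/3}$ for large $|t|$.

The minimal polynomial of $A(1)^\top$ on the span of $\theta$ is monic and integral, with constant term $\pm1$. By Kronecker's theorem, either it has roots both inside and outside the unit circle, or all its roots are roots of unity.

In the first case $R(k)$ grows exponentially as $k\to\pm\infty$. Suppose that $|f|<R^{2/3}$ somewhere on $[k,k+1]$. Then $|f|\le CR(k)^{2/3}$ at one of $O(R(k)^{1/3})$ equally spaced points of this interval. At each point this has probability $O(R(k)^{-2/3})$. Since $\sum_kR(k)^{-1/3}<\infty$, the Borel--Cantelli lemma gives the claim.

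In the second case there is a positive integer $q$ such that $\ell\circ A(qj)$ is a non-constant polynomial in $j\in\ZZ$. Let $j^r\ell_0$ be its leading term. Almost surely the analytic function $\ell_0(A(t)v_1)$ has finitely many zeros in $[0,q]$, and $\ell_0(A(t)v_2)$ vanishes at none of them. Then $|f|\ge cR$ for large $|t|$.
\end{proof}

\section{Examples}

\subsection{The spectral type can depend on the spin structure}\label{S:spin}
Let $\cB$ be the span of $(t^2+u^2)^2$ and all its derivatives. Put $\fn=\cB^*$ and $\fg=\RR s_1\oplus\RR s_2\oplus\fn$, with $\fn$ abelian. Let $\ad s_1$ and $\ad s_2$ act on $\fn$ as the transposes of $\partial_t$ and $\partial_u$, and let $[s_2,s_1]$ be evaluation at the origin. This is a rational metabelian Lie algebra of step six, and its space of fields \eqref{E:beta} is $\cB$.

Let $\Gamma_0$ be a lattice in $G$. The last non-zero term of the lower central series is a line. Let $\exp z$ generate its intersection with $\Gamma_0$, and put $\Gamma=\Gamma_0\cup\Gamma_0\exp(z/2)$. For the trivial spin structure on $\GG$, Theorem~\ref{T:rank2} gives $\sac D=\RR$.

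Now let $\eps:\Gamma\to\ZZ_2$ have kernel $\Gamma_0$. Then $\ell(z)\ne0$ for all $\ell\in\Sigma_\eps$. So the principal part of each $\beta_\ell$ is a non-zero multiple of $(t^2+u^2)^2$. By Lemma~\ref{L:field}, $D$ has pure point spectrum for this spin structure.

\subsection{A six-dimensional solvmanifold without eigenspinors}
Let $K=\mathbb Q(2^{1/5})$, with ring of integers $\mathcal O\cong\ZZ^5$. It has a real embedding $\iota_0$ and two non-conjugate complex embeddings $\iota_1,\iota_2$. These identify $K\otimes\RR$ with $\fn=\RR\oplus\CC\oplus\CC$. By Dirichlet's unit theorem there is a unit $\zeta$ such that the numbers $\mu_j=\log|\iota_j\zeta|$ satisfy
\[
0<\mu_2<\mu_1<2\mu_2 .
\]
Passing to a power, we may assume that $\iota_0\zeta>0$, $\mu_1\ge5$ and $\zeta\equiv1\pmod2$.

Every non-zero power of $\zeta$ generates $K$, since the degree of $K$ is prime. So $\arg\iota_1\zeta$ is an irrational multiple of $\pi$. After conjugating $\iota_1$ if necessary, write $\iota_j\zeta=e^{\mu_j+i\omega_j}$ with $0<\omega_1<\pi$. Since $2\pi/\omega_1$ is irrational, we can choose the branch $\omega_2$ so that $\omega_2/\omega_1$ is irrational. Put $\mu_0=2\mu_1+2\mu_2$ and
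\[
B={\rm diag}(-\mu_0,\ \mu_1+i\omega_1,\ \mu_2+i\omega_2).
\]
Then $A(1)$ is multiplication by $\zeta$ and lies in ${\rm SL}(5,\ZZ)$. The group $G=\RR^5\rtimes_A\RR$ is exponential, as are the groups in \cite[Section 3.2]{KU}.

For $\kappa\in\RR$ let $\cH_\kappa$ have the orthonormal basis
\[
s_1=(1,1,0),\qquad s_2=(0,0,e^{i\kappa}),\qquad s_3=b .
\]
It generates $\fg$, since $B$ has five distinct eigenvalues. Fix a non-zero homomorphism $\eps':\mathcal O\to\ZZ_2$ and put $\eps(x,l)=\eps'(x)$. This is a spin structure, because $\zeta\equiv1\pmod2$. Let $D_\kappa$ be the sub-Dirac operator of the flat connection.

\begin{theo}\label{T:sc}
For all $\kappa$ outside a meagre subset of $\RR$, the operator $D_\kappa$ has purely singular continuous spectrum.
\end{theo}
\begin{proof}
By Theorem~\ref{T:solv}(i) we only have to exclude eigenvalues. As $\eps'\ne0$, each $\ell\in\Sigma_\eps$ has the form $\pi\,{\rm Tr}_{K/\mathbb Q}(\xi\,\cdot)$ with $0\ne\xi\in K$. Its orbit is infinite. In a suitable basis of $\Delta$, the corresponding part of $\pm D_\kappa$ is
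\[
H_\kappa=\begin{pmatrix}\Omega_2&\Omega_1-\partial_t\\ \Omega_1+\partial_t&-\Omega_2\end{pmatrix},\qquad
\begin{aligned}
\Omega_1&=c_0e^{-\mu_0t}+c_1e^{\mu_1t}\cos(\omega_1t+\phi_1),\\
\Omega_2&=c_2e^{\mu_2t}\cos(\omega_2t+\phi_2+\kappa),
\end{aligned}
\]
with $c_1,c_2>0$. There are countably many $\ell$, so we may fix one. We write $\Omega=\Omega_1+i\Omega_2$.

\emph{Step 1. Reduction to a continuous family of eigenfunctions.}
Let $k$ be a positive integer, and let $v$ belong to a countable dense subset of the unit sphere of $L^2(\RR,\RR^2)$. Let $\Phi$ be the set of all $\kappa$ for which there is a real solution of $H_\kappa\psi=E\psi$ with
\[
|E|\le k,\qquad\|\psi\|\le1,\qquad\la\psi,v\ra=3/4 .
\]
These countably many sets cover all $\kappa$ for which $H_\kappa$ has an eigenvalue. So it suffices to show that $\Phi$ is closed and has empty interior.

The eigenvalues of $H_\kappa$ are simple, because the Wronskian of two $L^2$-solutions is constant and integrable. Bessel's inequality then shows that the pair $(E,\psi)$ is unique for $\kappa\in\Phi$. Let $\kappa_j\in\Phi$ converge to $\kappa$. The initial values $\psi_j(0)$ are bounded, since $\|\psi_j\|\le1$. So a subsequence of $(E_j,\psi_j)$ converges, with $\psi_j$ converging locally uniformly and weakly in $L^2$. The limit satisfies the same conditions for $\kappa$. Hence $\Phi$ is closed, and by uniqueness $\psi_\kappa(t)$ is continuous on $\Phi\times\RR$.

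Suppose that $\Phi$ contains an interval $[\kappa_-,\kappa_+]$ with $0<\kappa_+-\kappa_-<1$. On $[\kappa_-,\kappa_+]\times\RR$ write $\psi=r(\cos\vartheta,\sin\vartheta)$ with continuous $r>0$ and $\vartheta$. All estimates below are uniform in $\kappa$. The eigenvalue equation reads
\[
r'/r=-{\rm Re}(\Omega e^{2i\vartheta}),\qquad\vartheta'=-E+{\rm Im}(\Omega e^{2i\vartheta}).
\]
Where $\Omega\ne0$, the angle $\alpha=\arg(\Omega e^{2i\vartheta})$ therefore satisfies
\[
r'/r=-|\Omega|\cos\alpha,\qquad\alpha'=2|\Omega|\sin\alpha-2E+(\arg\Omega)' .
\]
Call a $t$-interval \emph{good} if $\Omega\ne0$ and $2k+|\Omega'|/|\Omega|\le|\Omega|$ on it. On a good interval, $\alpha'>0$ at $\alpha=2\pi/3$ and $\alpha'<0$ at $\alpha=4\pi/3$. So the arc $\mathcal K=[2\pi/3,4\pi/3]\subset\RR/2\pi\ZZ$ is invariant for increasing $t$. While $\alpha\in\mathcal K$ we have $r'/r\ge|\Omega|/2$.

\emph{Step 2. The eigenfunctions avoid $\mathcal K$.}
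Put $L=\pi/\omega_1>1$. Let $t_j=t_0+jL$ be the zeros of $\cos(\omega_1t+\phi_1)$, and put $a_j=t_j+L/4$ and $b_j=t_j+3L/4$. We claim that, for all large $j$,
\begin{equation}\label{E:lock}
\alpha(\kappa,a_j)\notin\mathcal K\quad\text{for all }\kappa\in[\kappa_-,\kappa_+].
\end{equation}
For $t\ge0$ we have $|\Omega|+|\Omega'|\le Ce^{\mu_1t}$. For large $j$ we have $|\Omega|\ge c_1e^{\mu_1t}/2$ on $[a_j,b_j]$, so this interval is good. If $\alpha(\kappa,a_j)\in\mathcal K$, then
\[
\log\frac{r(b_j)}{r(0)}\ge\frac12\int_{a_j}^{b_j}|\Omega|-\int_0^{a_j}|\Omega|
\ge\frac{c_1}{\mu_1}\Big(\frac{e^{\mu_1L/2}-1}4-1-o(1)\Big)e^{\mu_1a_j}.
\]
The bracket is at least $1$ for large $j$, because $\mu_1L>5$. Also $r(0)$ is bounded below. On the other hand, $\|\psi\|\le1$ gives
\[
r(b_j)^2\le\int_{b_j-1}^{b_j}(1+2|\Omega|)\,r^2\,dt\le Ce^{\mu_1b_j}.
\]
These bounds are incompatible for large $j$, which proves \eqref{E:lock}.

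\emph{Step 3. A winding number.}
Put $\delta=(\kappa_+-\kappa_-)/8$. Since $\omega_2/\omega_1$ is irrational, there are arbitrarily large $j$ for which $\omega_2t_j+\phi_2+(\kappa_-+\kappa_+)/2$ lies within $\delta$ of $\pi/2$ modulo $2\pi$. Fix such a $j$. For $|t-t_j|\le\delta/|\omega_2|$ we then have
\[
\mp\,\Omega_2(\kappa_\pm,t)\ge c_2\sin(2\delta)\,e^{\mu_2t}.
\]
On the rest of $[a_{j-1},a_j]$ we have $|\Omega_1|\ge ce^{\mu_1t}$, with $c>0$ independent of $j$. Since $\mu_1<2\mu_2$, the interval $[a_{j-1},a_j]$ is good for $\kappa=\kappa_\pm$ if $j$ is large. By \eqref{E:lock} and the invariance of $\mathcal K$, the angle $\alpha(\kappa_\pm,\cdot)$ avoids $\mathcal K$ on this whole interval.

Consider the rectangle $Q=[\kappa_-,\kappa_+]\times[a_{j-1},a_j]$. We have shown that $\Omega e^{2i\vartheta}$ omits $(-\infty,0]$ on $\partial Q$. So it has winding number zero along $\partial Q$. The same is true of $e^{2i\vartheta}$, which is continuous on $Q$. Hence $\Omega$ has winding number zero along $\partial Q$.

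However, $\Omega_1$ has opposite signs on the sides $t=a_{j-1}$ and $t=a_j$. On the side $\kappa=\kappa_+$ the curve $\Omega$ meets the imaginary axis only below the origin, and on the side $\kappa=\kappa_-$ only above it. So its winding number is $\pm1$. This contradiction shows that $\Phi$ has empty interior.
\end{proof}

\end{document}
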